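\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\newcommand{\rA}{\mathrm A}
\newcommand{\rB}{\mathrm B}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}
\newcommand{\rd}{\mathrm d}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}

\title{Integrable deformations of Zamolodchikov periodicity\\ in type $\rA_r\times\rA_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hone, Kim and Mase obtained Liouville integrable deformations of the periodic cluster maps of types $\rA_3$, $\rB_2$, $\rB_3$ and $\rD_4$. We construct such deformations for the periodic map of every pair $(\rA_r,\rA_s)$ with $rs\geq2$, whose cluster algebra is in general of infinite type. There are two parameters, attached to opposite corners of an $r\times s$ rectangle. Using a Lax matrix of size $r+1$, we prove Liouville integrability for all non-zero values of the parameters. We also lift the deformed map to a cluster map of rank $(r+1)(s+1)+1$ with quadratic degree growth. Conversely, when $r,s\geq2$ and $r\neq s$, every other choice of constant coefficients in the exchange relations gives algebraic entropy at least $2\log2/(r+s+2)$.
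\end{abstract}

\section{Introduction}

The birational map $(x,y)\mapsto(x',y')$ defined by
\begin{equation}\label{lyness}
x'x=1+\alpha y,\qquad y'y=1+\beta x'
\end{equation}
is a well known variant of the Lyness map. When $\alpha=\beta=1$ it consists of two mutations in the cluster algebra of type $\rA_2$, and it has period 5. For general parameters the periodicity disappears, but the map still preserves $\rd\log x\wedge\rd\log y$ and the function
\begin{equation}\label{lynessH}
H=\beta x+\alpha y+\beta\,\frac{1+\alpha y}{x}+\alpha\,\frac{1+\beta x}{y}+\alpha\beta\,\frac{1+\beta x+\alpha y}{xy}.
\end{equation}

Hone and Kouloukas \cite{hk} began the search for similar deformations of other Zamolodchikov periodic maps, with examples of types $\rA_3$ and $\rA_4$. Hone, Kim and Mase \cite{hkm,hkm2} treated $\rA_3$, $\rB_2$, $\rB_3$ and $\rD_4$, where the deformed maps reduce to integrable maps of the plane. In most of these cases they also found a Laurentification, meaning a lift to tau functions with the Laurent property, inside a larger cluster algebra. Grabowski, Hone and Kim \cite{ghk} established Laurentification and zero algebraic entropy in type $\rA_{2N}$ for all $N$, and Liouville integrability for $N\leq3$. Kim \cite{kim} has studied type $\rD_{2N}$.

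These deformations all start from a single Dynkin diagram, hence from a cluster algebra of finite type, and their first integrals were computed one rank at a time. Zamolodchikov periodicity also holds for pairs of Dynkin diagrams \cite{volkov,henriques,keller}. Here we show that integrable deformations exist for the whole family of pairs $(\rA_r,\rA_s)$, with a uniform construction of the first integrals.

\subsection{Zamolodchikov periodicity on a rectangle and deformed mutations}

Fix positive integers $r,s$ with $rs\geq2$, and put
$$
k=r+1,\qquad \ell=s+1,\qquad n=k+\ell,\qquad d=\gcd(k,\ell),\qquad g=\tfrac12(rs-d+1).
$$
Let $R$ be the set of nodes $u=(i,j)$ with $1\leq i\leq r$, $1\leq j\leq s$. We write $u^*=(k-i,\ell-j)$, so that $o=(1,1)$ and $o^*=(r,s)$ are opposite corners. The deformed T-system is
\begin{equation}\label{T}
T_u(t+1)T_u(t-1)=V_u(t)+b_uW_u(t),\qquad V_u=T_{i-1,j}T_{i+1,j},\quad W_u=T_{i,j-1}T_{i,j+1}.
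\end{equation}
Here $b_u\in\C^*$, the variable $T_{ij}(t)$ is defined for $i+j+t$ even, and $T_{ij}=1$ outside $R$. Let $A_1,A_2$ be the adjacency matrices of $R$ in the $i$ and $j$ directions. They are symmetric and commute, and we set $A=A_1-A_2$. Since $2-A_1$ is invertible, any non-zero coefficients in front of the $V_u$ can be removed by rescaling, so nothing is lost by omitting them.

The cluster $\bx_t=(T(t-1),T(t))$ has one entry for each node. The \emph{deformed map} is $\varphi:\bx_1\mapsto\bx_3$, which applies one deformed mutation at every node. When all $b_u=1$ we have $\varphi^n=\mathrm{id}$.

The quantities $Y_u(t)=V_u(t)/(b_uW_u(t))$, for $i+j+t$ odd, satisfy
\begin{equation}\label{Y}
Y_u(t+1)Y_u(t-1)=q_u\,\frac{(1+Y_{i-1,j}(t))(1+Y_{i+1,j}(t))}{(1+Y_{i,j-1}(t)^{-1})(1+Y_{i,j+1}(t)^{-1})},\qquad q_u=\frac{b_{i-1,j}b_{i+1,j}}{b_{ij}^2},
\end{equation}
where factors indexed outside $R$ are taken to be 1. As in \cite{gsv,hk}, neither the presymplectic form
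\begin{equation}\label{omega}
\omega=\sum_u\rd\log T_u(t-1)\wedge\rd\log Y_u(t)
\end{equation}
nor the Poisson bracket
\begin{equation}\label{bracket}
\{Y_u(t),Y_v(t-1)\}=A_{uv}\,Y_u(t)Y_v(t-1),
\end{equation}
in which variables at equal times commute, depends on $t$.

The eigenvalues of $A$ are $2\cos(i\pi/k)-2\cos(j\pi/\ell)$ for $(i,j)\in R$, so $A$ has rank $2g$. The monomial map $\bx_1\mapsto(Y(0),Y(1))$ has a symplectic leaf of \eqref{bracket} as its image. The \emph{reduced map} $\hat\varphi$ of \cite{hk,hkm} acts on the space of leaves of the null foliation of $\omega$, which is a finite cover of this symplectic leaf. It is Liouville integrable if it has $g$ independent first integrals in involution.

We shall be concerned with the \emph{corner condition}
\begin{equation}\label{corner}
q_u=1\qquad\text{for all }u\neq o,o^*.
\end{equation}
Up to $k$th roots of unity, its solutions form the two-parameter family
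\begin{equation}\label{family}
b_{ij}=\alpha^{(k-i)\delta_{j1}}\,\beta^{\,i\delta_{js}},\qquad q_o=\alpha^{-k},\quad q_{o^*}=\beta^{-k}.
\end{equation}
The case $(r,s)=(1,2)$ is \eqref{lyness}. The other pair of opposite corners is reached by reflecting $R$.

\subsection{Outline of the paper}

Section 2 contains the main result: under \eqref{corner}, the reduced map is Liouville integrable for all $r,s$ and all parameter values (Theorem \ref{main}). The independence of the first integrals is proved in Appendix A. In Section 3 we lift $\varphi$ to a cluster map of rank $k\ell+1$ (Theorem \ref{laurent}) and deduce that $\deg\varphi^p=O(p^2)$ (Theorem \ref{growth}). Section 4 shows that the deformed maps are generically aperiodic. It also proves that, for $r,s\geq2$ and $r\neq s$, the corner condition is necessary and sufficient for zero entropy, up to reflection (Theorem \ref{converse}).

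Several ingredients come from elsewhere. For $k=2$, our Lax matrix is that of cross-ratio dynamics \cite{afit,agr}. The move in Lemma \ref{move} is a version of the birational Weyl group actions of Noumi and Yamada \cite{ny} and of Frieden's geometric crystal on the Grassmannian \cite{frieden}. In the undeformed case with $d=1$, the spectral curves are those of Krichever's superperiodic difference operators \cite{krichever}. The appendix adapts the classical inverse spectral construction for difference operators \cite{vmm}, and Section 4 uses Halburd's idea of counting zeros and poles \cite{halburd}.

\section{Integrable deformation of the $\rA_r\times\rA_s$ cluster map}

\subsection{Periodic map from the Grassmannian cluster algebra}

Put $\epsilon=(-1)^{k-1}$. A \emph{polygon} is a sequence $(\bv_p)_{p\in\Z}$ in $\C^k$ such that
$$
\bv_{p+n}=\epsilon\bv_p,\qquad F_p:=\det(\bv_p,\dots,\bv_{p+k-1})\neq0 .
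$$
A function of a polygon is \emph{invariant} if it is unchanged by $\mathrm{GL}_k$ and by $n$-periodic rescalings of the $\bv_p$. For $0\leq i\leq k$, $0\leq j\leq\ell$ and $i+j+t$ even, define
\begin{equation}\label{Delta}
\Delta_{ij}(t)=\det(\bv_a,\dots,\bv_{a+i-1},\bv_{a'},\dots,\bv_{a'+k-i-1}),\qquad a=\tfrac{t-i-j}2+1,\quad a'=\tfrac{t+i+j}2+1 .
\end{equation}
Outside $R$, each of these minors is one of the $F_p$. The three-term Pl\"ucker relation and a reordering of columns give
\begin{equation}\label{pluecker}
\Delta_{ij}(t+1)\Delta_{ij}(t-1)=\big(\Delta_{i-1,j}\Delta_{i+1,j}+\Delta_{i,j-1}\Delta_{i,j+1}\big)(t),\qquad \Delta_{u^*}(t+n)=\Delta_u(t).
\end{equation}
Hence the invariants
$$
y_{ij}(t)=\frac{\Delta_{i-1,j}(t)\Delta_{i+1,j}(t)}{\Delta_{i,j-1}(t)\Delta_{i,j+1}(t)},\qquad (i,j)\in R,
$$
solve \eqref{Y} with all $q_u=1$. We use two known facts.

\begin{itemize}
\item[(G1)] The coordinate ring of polygons modulo $\mathrm{SL}_k$ is a cluster algebra with invertible frozen variables $F_1,\dots,F_n$. The minors $\Delta_u(t-1),\Delta_u(t)$ with $u\in R$ form a cluster, whose exchange relations are in \eqref{pluecker} \cite{scott}.
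\item[(G2)] The standard Poisson structure on the Grassmannian is compatible with this cluster algebra. Up to a non-zero constant, it induces the bracket \eqref{bracket} on the $y_u$ \cite{gsv,gssv}.
\end{itemize}

Taking all $F_p=1$ in (G1) recovers the periodicity $T_{u^*}(t+n)=T_u(t)$ of the undeformed system.

To make (G2) explicit, let $G_p(f)=\bv_p\,(\partial f/\partial\bv_p)$, a column times a row. For invariants $f,h$, the standard bracket is $\frac12\sum_{p,p'=1}^n\mathrm{sgn}(p'-p)\tr G_p(f)G_{p'}(h)$. Invariance gives $\sum_pG_p(f)=0$ and $\tr G_p(f)G_p(h)=0$, so this becomes
\begin{equation}\label{standard}
\{f,h\}=\sum_{1\leq p<p'\leq n}\tr G_p(f)G_{p'}(h).
\end{equation}

\begin{lem}\label{coords}
For each $t$, the $rs$ functions $(y(t-1),y(t))$ freely generate the field of rational invariants. The symplectic leaves of \eqref{bracket} are the common level sets of the functions
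\begin{equation}\label{casimirs}
\prod_{1\leq p\leq n,\ p\equiv j\ (\mathrm{mod}\ d)}F_{p+1}/F_p,\qquad j=1,\dots,d.
\end{equation}
Two polygons have the same values of \eqref{casimirs} if and only if they have the same $F_p$ after a rescaling.
\end{lem}

\begin{proof}
By \eqref{Y}, the given functions determine $y$ at all times. Consider the band matrix of coefficients of the linear relations
$$
\sum_{i=0}^k(-1)^i\Delta_{i1}(2a+i-1)\,\bv_{a+i}=0,\qquad a\in\Z.
$$
By \eqref{pluecker}, the cross-ratios of its adjacent $2\times2$ blocks within the band are the quantities $1+y_{i1}^{-1}$. These determine the matrix up to rescaling rows and columns, and hence determine the points $[\bv_p]\in\Proj^{k-1}$ up to a projective transformation. Such configurations depend on $rs$ parameters, which proves the first claim.

It follows that every invariant Laurent monomial in the cluster and frozen variables is a monomial in the $y_u$. Such a monomial is a Casimir exactly when it involves only the $F_p$. Now $\prod F_p^{h_p}$ is invariant if and only if any $k$ cyclically consecutive exponents sum to zero. This says that $h_p$ has period $d$ and $h_1+\dots+h_d=0$. So the invariant monomials in the $F_p$ are generated by \eqref{casimirs}, and the other claims follow.
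\end{proof}

\subsection{Deformed map and its Lax matrix}

Let $\xi_p$ be the covector with $\xi_p\bv_p=1$ and $\xi_p\bv_{p+1}=\dots=\xi_p\bv_{p+k-1}=0$, and let $\Pi_p=\bv_p\xi_p$ be the corresponding projector. Given an $n$-periodic sequence of \emph{masses} $m_p\in\C^*$, define
\begin{equation}\label{lax}
U_p(\la)=1+\la m_p\Pi_p,\qquad M(\la)=U_1\cdots U_n=1+\la N(\la),\qquad P(\la,\ka)=\det(\ka-N(\la)).
\end{equation}
The coefficients of the \emph{spectral polynomial} $P$ are regular invariants. They are unchanged if the indices of the polygon and the masses are shifted together. Two adjacent masses can be interchanged at the cost of moving one vertex.

\begin{lem}\label{move}
Suppose that $\xi_p\bv_{p-1}\neq0$, and put $\rho=m_{p-1}/m_p$ and $\gamma=(\rho-1)/(\xi_p\bv_{p-1})$. Replace $\bv_p$ by $\bv_p+\gamma\bv_{p-1}$ and interchange $m_{p-1}$ with $m_p$, periodically modulo $n$. Then $F_p$ is multiplied by $\rho$, and $P$ is unchanged.
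\end{lem}

\begin{proof}
The minor $F_p$ is multiplied by $1+\gamma\xi_p\bv_{p-1}=\rho$. The span of a string of consecutive vectors can change only if the string starts at $p$ modulo $n$. So the only projectors that change are $\Pi_{p-1}$ and $\Pi_p$, which become
$$
\Pi'_{p-1}=\bv_{p-1}(\rho\,\xi_{p-1}-\gamma\xi_p),\qquad \Pi'_p=\rho^{-1}(\bv_p+\gamma\bv_{p-1})\xi_p.
$$
Thus $m_p\Pi'_{p-1}+m_{p-1}\Pi'_p=m_{p-1}\Pi_{p-1}+m_p\Pi_p$. Since $\Pi_{p-1}\Pi_p=\Pi'_{p-1}\Pi'_p=0$, the product $U_{p-1}U_p$ is preserved. Hence $M$ is preserved up to conjugation.
\end{proof}

The deformed dynamics carries two distinguished masses around the polygon. At time $t$ we take
\begin{equation}\label{masses}
m_{\lceil t/2\rceil}=q_o^{-1},\qquad m_{\lceil(t-n)/2\rceil}=q_{o^*}^{-1},\qquad m_p=1\ \text{ at the other positions modulo }n.
\end{equation}

\begin{propn}\label{isospectral}
Assume \eqref{corner}, and let $Y$ be a generic solution of \eqref{Y}. Take a polygon with coordinates $(y(t-1),y(t))=(Y(t-1),Y(t))$, and give it the masses \eqref{masses}. Then its spectral polynomial is independent of $t$, and the coefficients of this polynomial are first integrals of $\hat\varphi$.
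\end{propn}

\begin{proof}
Start with the polygon for time $t-1$. Comparing \eqref{Y} with its undeformed version gives $Y_u(t)=q_uy_u(t)$. To get the polygon for time $t$, we must therefore multiply $y_o(t)$ by $q_o$ if $t$ is odd, and multiply $y_{o^*}(t)$ by $q_{o^*}$ if $t-n$ is odd. All other entries of $(y(t-1),y(t))$ must stay fixed.

Let $t=2p-1$. The distinguished masses are at cyclic distance $\lfloor n/2\rfloor\geq2$, so at time $t-1$ we have $m_{p-1}=q_o^{-1}$ and $m_p=1$. Apply Lemma \ref{move} at $p$. A minor \eqref{Delta} can change only if one of its two strings is non-empty and starts at $p$ modulo $n$. For $0<i+j<n$, at times $t-1$ and $t$, the starting points are
$$
a=p-\lfloor(i+j)/2\rfloor,\qquad a'=p+\lceil(i+j)/2\rceil .
$$
So the only minor affected is $\Delta_{10}(t)=F_p$, which is divided by $q_o$. This multiplies $y_o(t)$ by $q_o$ and fixes the other coordinates.

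If $t-n=2p'-1$, then by the symmetry in \eqref{pluecker} the move at $p'$ does the same for $y_{o^*}(t)$. When both moves occur, they involve disjoint pairs of masses. In every case we arrive at the masses \eqref{masses} for time $t$, with the same $P$.

Finally, increasing $t$ by 2 shifts the indices in both \eqref{Delta} and \eqref{masses} by one. So $P$ is the same function of $(Y(2),Y(3))$ as it is of $(Y(0),Y(1))$.
\end{proof}

\subsection{Commuting first integrals}

To see which coefficients of $P$ are free, give $\la$ weight $k$ and $\ka$ weight $\ell$. Write $k'=k/d$, $\ell'=\ell/d$ and $n'=n/d$. There are linear relations
$$
\bv_{p+k}=\theta_p\bv_p+\sum_{0<a<k}\theta_{pa}\bv_{p+a},\qquad \theta_p=\xi_p\bv_{p+k}=\epsilon F_{p+1}/F_p,
$$
and the quantities
$$
c_j=\epsilon^{k'}\prod_{1\leq p\leq n,\ p\equiv j\ (\mathrm{mod}\ d)}m_p\theta_p
$$
are constant multiples of the Casimirs \eqref{casimirs}.

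\begin{lem}\label{newton}
The spectral polynomial satisfies
\begin{equation}\label{shape}
P=\prod_{j=1}^d(\ka^{k'}-c_j\la^{\ell'})+\text{terms of weight}<k\ell,\qquad P(\la,-\la^{-1})=(-\la)^{-k}\prod_{p=1}^n(1+m_p\la).
\end{equation}
For fixed $m_p$ and $c_j$, the polynomials satisfying \eqref{shape} form an affine space $\mathcal P$ of dimension $g$. Coordinates on $\mathcal P$ are given by
\begin{equation}\label{H}
H_{ij}=\text{coefficient of }\la^i\ka^j\text{ in }P,\qquad i,j\geq1,\quad ki+\ell j<k\ell .
\end{equation}
\end{lem}

\begin{proof}
For $p\geq1$ put $\psi_p=U_1\cdots U_{p-1}\bv_p\in\C[\la]^k$. Since $U_p$ fixes $\bv_{p+1},\dots,\bv_{p+k-1}$, we have $\psi_p=\bv_p$ for $p\leq k$, and
\begin{equation}\label{psi}
\psi_{p+k}=\theta_p(1+m_p\la)\psi_p+\sum_{0<a<k}\theta_{pa}\psi_{p+a},\qquad \psi_{p+n}=\epsilon M\psi_p .
\end{equation}
Hence the $\psi_p$ form a basis of $\C[\la]^k$ over $\C$. Filter this space by the largest index that occurs. Then $\la$ raises the index by $k$ and $M$ raises it by $n$, so $N$ raises it by $\ell$. In the basis $\bv_1,\dots,\bv_k$ this means that $k\deg N_{ij}\leq\ell+j-i$.

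It follows that $P$ has weight $k\ell$, and that its top part is the characteristic polynomial of the leading part of $N$. That leading part is a monomial matrix for the permutation $j\mapsto j+\ell$ of $\Z/k$, whose cycles are the residue classes modulo $d$. Using $nk'=kn'$, compute $\psi_{j+nk'}$ from each of the two relations \eqref{psi}. This gives
\begin{equation}\label{leading}
N^{k'}\psi_j=c_j\la^{\ell'}\psi_j+\text{terms of lower index},
\end{equation}
which proves the first formula in \eqref{shape}. The second formula is $\det M=\prod(1+m_p\la)$.

Two elements of $\mathcal P$ differ by $(1+\la\ka)Q$, where $Q$ is any polynomial of weight less than $k\ell-n$. The coefficient of $\la^i\ka^j$ in this difference is $Q_{i-1,j-1}+Q_{ij}$, so the coefficients \eqref{H} depend on those of $Q$ in a unitriangular way. They are indexed by the interior lattice points of the triangle with vertices $(0,0)$, $(\ell,0)$, $(0,k)$. By Pick's theorem there are $g$ of these.
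\end{proof}

\begin{propn}\label{commute}
For any masses, the coefficients of $P$ are in involution.
\end{propn}

\begin{proof}
It suffices to show that, for generic $\la$ and $a\geq1$, the Hamiltonian vector field of $f=a^{-1}\tr M(\la)^a$ preserves the spectrum of $M(\la')$. Put $\Phi_p=(U_p\cdots U_{p+n-1})^a$, evaluated at $\la$. From $\Phi_pU_p=U_p\Phi_{p+1}$ we get
\begin{equation}\label{D}
D_p:=\Phi_p-\Phi_{p+1}=\la m_p(\Pi_p\Phi_{p+1}-\Phi_p\Pi_p),\qquad \Pi_p\Phi_p\Pi_p=\Pi_p\Phi_{p+1}\Pi_p .
\end{equation}
In particular,
\begin{equation}\label{line}
D_p\bv_j\in\C\bv_p\qquad\text{for }p<j<p+k.
\end{equation}

We first find the vector field. A variation of $\bv_p,\dots,\bv_{p+k-1}$ can be written as $\rd\bv_j=\Lambda_p\bv_j$ for a unique matrix $\Lambda_p$, and then $\rd U_p=[\Lambda_p,U_p]$. Therefore
$$
\rd f=\sum_{p=1}^n\tr(\Phi_p\,\rd U_p\,U_p^{-1})=\sum_{p=1}^n\tr(\Lambda_pD_p).
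$$
In the basis $\bv_p,\dots,\bv_{p+k-1}$, let $E^p_j$ be the coordinate projector onto $\bv_j$, and let $E^p_{\geq j}=\sum_{j'\geq j}E^p_{j'}$. The formula for $\rd f$ says that
$$
G_j(f)=\sum_{p=j-k+1}^jE^p_jD_p=S_{j+1}-S_j,\qquad\text{where}\quad S_j=-\Phi_j-\sum_{p=j-k+1}^{j-1}E^p_{\geq j}D_p .
$$
By \eqref{line}, $S_j\bv_j=-\Phi_j\bv_j$. So for any invariant $h$, the bracket \eqref{standard} is
$$
\{f,h\}=\sum_{j=1}^n\tr\big((S_j-S_1)G_j(h)\big)=-\sum_{j=1}^n\frac{\partial h}{\partial\bv_j}\,\Phi_j\bv_j .
$$
Up to sign, the Hamiltonian vector field is thus induced by $\dot\bv_j=\Phi_j\bv_j$.

Next we claim that $\dot\Pi_p=\Phi_p\Pi_p-\Pi_p\Phi_{p+1}$ along this field. Differentiating $\Pi_p\bv_p=\bv_p$ and using \eqref{D} shows that both sides agree on $\bv_p$. For $p<j<p+k$, differentiating $\Pi_p\bv_j=0$ gives $\dot\Pi_p\bv_j=-\Pi_p\Phi_j\bv_j$. By \eqref{line}, $(\Phi_{p+1}-\Phi_j)\bv_j$ lies in the span of $\bv_{p+1},\dots,\bv_{j-1}$, which $\Pi_p$ annihilates. So both sides agree on $\bv_j$ too, and the claim holds.

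The claim and \eqref{D} give $\dot U_p(\la')=-(\la'/\la)D_p$. Also $\Phi_pU_p(\la')-U_p(\la')\Phi_{p+1}=(1-\la'/\la)D_p$. The derivative of the product therefore telescopes to the Lax equation
\[
\dot M(\la')=\frac{\la'}{\la'-\la}\,[\Phi_1,M(\la')].\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $rs\geq2$, and let $b_u\in\C^*$ be any coefficients satisfying \eqref{corner}. Then the reduced map $\hat\varphi$, in dimension $2g$, is Liouville integrable. The $g$ functions \eqref{H}, formed with the masses \eqref{masses}, are independent first integrals in involution.
\end{thm}

\begin{proof}
They are first integrals by Proposition \ref{isospectral}. They commute by Proposition \ref{commute} and (G2). By Theorem \ref{independent} in the appendix, they are independent on every symplectic leaf, and in particular on the leaf covered by the reduced phase space.
\end{proof}

\begin{remark}
For $(r,s)=(1,2)$ one has $\tr\Pi_p\Pi_{p+2}=-1/y_o(2p+1)$, so $H_{11}=\sum_{p=1}^5m_pm_{p+2}/y_o(2p+1)$. With $m_1=\alpha^2$ and $m_3=\beta^2$, this is \eqref{lynessH}.

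The cases $r=1$ or $s=1$ are maps of type $\rA$ deformed at the two end nodes. For $(r,s)=(2,3)$ and $(2,4)$ the cluster algebras have types $\rE_6$ and $\rE_8$ \cite{scott}, and we obtain integrable deformations of cluster maps of periods 7 and 8, in dimensions 6 and 8. When $r,s\geq2$ and $rs\geq9$, the cluster algebra is of infinite type.
\end{remark}

\section{Tau functions for the deformed map}

\subsection{Laurentification and cluster structure}

Introduce two sequences $\tau,\sigma$, indexed by the even integers, and substitute
\begin{equation}\label{subs}
T_{ij}(t)=\frac{X_{ij}(t)}{\tau(t-i-j)\,\sigma(t+i+j)},\qquad X_o(t)=\tau(t)\sigma(t),\qquad X_{o^*}(t)=\tau(t-n)\sigma(t+n).
\end{equation}
Outside $R$ we put $X_{ij}(t)=\tau(t-i-j)\sigma(t+i+j)$. The three terms of \eqref{T} then have a common denominator. At $o$ their numerators share the factor $X_{01}=X_{10}$, and at $o^*$ they share $X_{ks}=X_{r\ell}$. After cancelling these, \eqref{T} becomes
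\begin{equation}\label{lift}
\begin{aligned}
X_u(t+1)X_u(t-1)&=X_{i-1,j}(t)X_{i+1,j}(t)+b_uX_{i,j-1}(t)X_{i,j+1}(t)\qquad(u\neq o,o^*),\\
\tau(t+1)\sigma(t-1)&=X_{21}(t)+b_oX_{12}(t),\\
\sigma(t+n+1)\tau(t-n-1)&=X_{r-1,s}(t)+b_{o^*}X_{r,s-1}(t).
\end{aligned}
\end{equation}
These relations define a birational step $\bz_t\mapsto\bz_{t+1}$, where $\bz_t$ consists of
$$
X_u(t-1)\text{ or }X_u(t)\quad(u\neq o,o^*),\qquad \tau(a)\quad(t-n-1\leq a\leq t),\qquad \sigma(a)\quad(t-1\leq a\leq t+n).
$$
There are $(rs-2)+(n+2)=k\ell+1$ of these tau functions. For \eqref{lyness}, the system \eqref{lift} is a Somos-7 recurrence with alternating coefficients.

\begin{thm}\label{laurent}
If \eqref{corner} holds, then all tau functions generated by \eqref{lift} are Laurent polynomials in $\bz_1$. For the family \eqref{family}, the map $\bz_1\mapsto\bz_3$ is a cluster map in a skew-symmetric cluster algebra of rank $k\ell+1$ with frozen variables $\alpha,\beta$. It consists of $rs$ mutations and a permutation, and the Laurent polynomials have coefficients in $\Z_{\geq0}[\alpha,\beta]$.
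\end{thm}

\begin{proof}
Write each relation in \eqref{lift} as $zz'=Z^++b_uZ^-$, where $z$ is the variable removed. The monomials $Z^\pm$ are coprime. Indeed, each $X$ that is not itself a member of $\bz_t$ has the form $\tau(t-h)\sigma(t+h)$, with $h=0$ at $o$, $h=n$ at $o^*$, and $h=i+j$ outside $R$. Two neighbours of $u$ share a value of $h$ only when $u$ is $o$ or $o^*$, and those factors have been cancelled.

Following the method of \cite{hk,hkm}, pull back \eqref{omega} by \eqref{subs}. The result is log-canonical in each $\bz_t$. Define monomials $C_z$ by $\iota_{z\partial_z}\omega=\rd\log C_z$. Their exponents are the columns of a skew-symmetric integer matrix $\tilde B_t$, and $\tilde B_{t+2}$ equals $\tilde B_t$ after relabelling.

A variable $z$ removed at step $t$ occurs in just one entry of $\bx_t$, namely $T_u(t-1)$, and it does so to the first power. Hence $C_z=V_u/W_u=Z^+/Z^-$. So \eqref{lift} consists of exchange relations for $\tilde B_t$ at mutually non-adjacent nodes. An exchange relation with constant coefficients transforms a log-canonical form by matrix mutation \cite{hk}. Thus $\tilde B_{t+1}$ is the corresponding mutation of $\tilde B_t$.

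It remains to match the coefficients. We seek constants $\eta_z$ such that the quantities $\hat y_z=\eta_zC_z$ obey the Y-seed mutation rule of \cite{fz4}. For a relation with right-hand side $Z^++b_uZ^-$, this requires three things:
\begin{itemize}
\item the variable removed has $\eta=b_u^{-1}$;
\item the variable created has $\eta=b_u$;
\item every other $\eta_z$ is divided by $b_u^{h}$, where $h$ is the exponent of $z$ in $Z^+$.
\end{itemize}
Extend \eqref{lift} to all $t\in\Z$, and use the last two rules to define $\eta_z$ throughout the life of each $z$. Suppose that $z$ is created at node $u$ and removed at node $u'$. The first rule then asks that $b_ub_{u'}$ should equal the product of the coefficients $b$ over all occurrences of $z$ in monomials $Z^+$.

For $z=X_u(t)$, this condition is $b_u^2=b_{i-1,j}b_{i+1,j}$, which is \eqref{corner}. For $z=\tau(a)$ or $\sigma(a)$ we have $\{u,u'\}=\{o,o^*\}$. Such a $z$ divides each of $X_{0j}$, $X_{kj}$, $X_o$ and $X_{o^*}$ at exactly one time. Allowing for the two cancelled factors, the product over its occurrences is
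$$
\frac{b_{21}\,b_{r-1,s}}{b_ob_{o^*}}\prod_{j=1}^sb_{1j}b_{rj}=b_ob_{o^*}.
$$
Here we used $b_{21}=q_ob_o^2$, $b_{r-1,s}=q_{o^*}b_{o^*}^2$ and $\prod_jb_{1j}b_{rj}=\prod_uq_u^{-1}=(q_oq_{o^*})^{-1}$. So the constants $\eta_z$ exist, and by construction they are invariant under $t\to t+2$.

In the family \eqref{family}, each $b_u$ is a monomial in $\alpha,\beta$ with non-negative exponents. The three rules are then exactly coefficient mutation in the tropical semifield on $\alpha,\beta$. The exponents of the $\eta_z$ supply two frozen rows for $\tilde B_t$, and $\bz_1\mapsto\bz_3$ is a cluster map. The Laurent property and positivity follow from \cite{fz4,ls}.

For any other solution of \eqref{corner}, take the cluster algebra of $\tilde B_1$ with principal coefficients, and specialize these to the initial $\eta_z$. This system has the same $\hat y_z$ as ours at every step. In both systems the exchange relations have the form $zz'=\mathrm{const}\cdot Z^-(1+\hat y_z)$. By induction, the tau functions are constant multiples of the specialized cluster variables, so they are Laurent polynomials.
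\end{proof}

\subsection{Tropicalization and degree growth}

In the absence of cancellations, orders of vanishing in \eqref{T} obey the tropical system
\begin{equation}\label{trop}
e(t+1)+e(t-1)=\min\big(A_1e(t),A_2e(t)\big),
\end{equation}
where the minimum is taken componentwise. Let $\delta_v$ be the unit vector at $v$, and let $e^v$ be the solution with $e^v(-1)=0$, $e^v(0)=\delta_v$. Write $|u-v|$ for the graph distance in $R$. We consider $e^v_u(t)$ only for $t\equiv|u-v|\pmod2$, and set the other entries to zero.

\begin{lem}\label{diamond}
We have $e^v(t+n)=e^{v^*}(t)$. For $0<t<n$,
$$
e^v_u(t)=\begin{cases}-1&\text{if }\ 2+|u-v|\leq t\leq n-2-|u-v^*|,\\ 0&\text{otherwise.}\end{cases}
$$
\end{lem}

\begin{proof}
Call the two bounds $t_-(u)$ and $t_+(u)$. Each changes by $\pm1$ between neighbours. Also $|u-v|+|u-v^*|\leq n-4$, with equality if $u$ is a corner. So $t_-\leq t_+$, with equality at the four corners.

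With $e^v(n)=\delta_{v^*}$, equation \eqref{trop} is immediate for $t=0,1,n-1$. For $2\leq t\leq n-2$ there are three cases at a node $u$.
\begin{itemize}
\item If $t<t_--1$ or $t>t_++1$, then all terms vanish.
\item If $t=t_--1$, then $u\neq v$, and the neighbours with value $-1$ are those nearer to $v$. There is at least one, and at most one in each direction, so both sides equal $-1$. The case $t=t_++1$ is symmetric.
\item If $t_-<t<t_+$, then $u$ is not a corner and all its neighbours have value $-1$. Both sides equal $-2$.\qedhere
\end{itemize}
\end{proof}

In particular, each of $e^o_o$ and $e^o_{o^*}$ takes the value $1$ once and the value $-1$ twice per period, so
\begin{equation}\label{sum}
\sum_{t\bmod 2n}e^o_o(t)=\sum_{t\bmod 2n}e^o_{o^*}(t)=-1.
\end{equation}

\begin{thm}\label{growth}
If \eqref{corner} holds, then $\deg\varphi^p=O(p^2)$. The cluster map of Theorem \ref{laurent} has exactly quadratic degree growth, and the exponent of $\sigma(0)$ in the denominator of $\tau(2p)$ is
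$$
\frac{p^2}{n(n-2)}+O(p).
$$
\end{thm}

\begin{proof}
By positivity and the end of the proof of Theorem \ref{laurent}, any monomial that occurs in a tau function also occurs when all $b_u=1$. The converse holds when $\alpha,\beta$ are indeterminates. So we may estimate exponents with all $b_u=1$, in which case $T$ has period $2n$.

Let $\nu$ be the order of vanishing at $z=0$ or $z=\infty$, for some $z\in\bz_1$, and put $f_p=\nu(\tau(2p))$. By \eqref{subs},
$$
T_o(t)\,T_{o^*}(t+2-n)=\frac{\tau(t)\,\tau(t+2-2n)}{\tau(t-2)\,\tau(t+4-2n)}.
$$
Hence $(\mathcal T-1)(\mathcal T^{n-2}-1)f_p$ has period $n$, where $\mathcal T$ is the shift in $p$. If its mean is $\bar e$, then
$$
f_p=\frac{\bar e\,p^2}{2(n-2)}+O(p).
$$
By \eqref{subs}, the exponents in $\sigma$ and $X_u$ are also $O(p^2)$. For the order at $\sigma(0)=0$ we have $\nu(T)=e^o$, so $\bar e=-2/n$ by \eqref{sum}.

Finally, each entry of $\bx_1$ contains, to the first power, a member of $\bz_1$ that occurs in no other entry. Set the remaining members of $\bz_1$ equal to 1. No tau function then vanishes identically, because each is a Laurent monomial in $\bz_1$ and the $T_u(t)$. So \eqref{subs} expresses $\varphi^p(\bx_1)$ through Laurent polynomials of degree $O(p^2)$ in $\bx_1$.
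\end{proof}

\section{Singularity patterns and necessity of the corner condition}

\subsection{Singularities and aperiodicity}

Now let the $b_u$ be arbitrary. Regard the $T_u(t)$ as rational functions on the space $\Proj^{rs}$ of initial data, and let $\nu$ be the order of vanishing along a prime divisor. Call $\nu$ \emph{toric} if the divisor is one of the $rs+1$ coordinate hyperplanes. Call a function $f$ \emph{$\nu$-constant}, with value $\gamma\in\C^*$, if $\nu(f-\gamma)>0$. The orders $\nu(T)$ obey \eqref{trop} at $(u,t)$ unless $Y_u(t)$ is $\nu$-constant with value $-1$.

\begin{lem}\label{volume}
Suppose that $f_1,\dots,f_a$ are multiplicatively independent Laurent monomials in some $\bx_t$, and are $\nu$-constant with values $\gamma_1,\dots,\gamma_a$, where $a\geq1$. Then $\nu$ is not toric, $a=1$, and $\nu(f_1-\gamma_1)=1$.
\end{lem}

\begin{proof}
The form $\Omega=\bigwedge_{x\in\bx_t}\rd\log x$ is independent of $t$ up to sign. So its order is $-1$ if $\nu$ is toric, and $0$ otherwise. Extend the $f_i$ to $rs$ independent monomials. Then $\Omega$ is a constant multiple of
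$$
\prod_{i\leq a}\frac{f_i-\gamma_i}{f_i}\cdot\bigwedge_{i\leq a}\rd\log(f_i-\gamma_i)\wedge\bigwedge_{i>a}\rd\log f_i .
$$
A wedge product of logarithmic differentials has at most a simple pole. Hence $\sum_{i\leq a}\nu(f_i-\gamma_i)\leq\nu(\Omega)+1$, and the lemma follows.
\end{proof}

In particular, toric orders always obey \eqref{trop}. To follow a singularity, we attach to any integer solution $e$ of \eqref{trop} the monomial
\begin{equation}\label{K}
K_t=\prod_u\big(b_uY_u(t)\big)^{e_u(t-1)}\prod_u\big(b_uY_u(t-1)\big)^{-e_u(t)}=T(t)^{Ae(t-1)}\,T(t-1)^{-Ae(t)} .
\end{equation}

\begin{lem}\label{transport}
If $\nu(T(t))=\mu\,e(t)$ with $\mu>0$, then $K_{t+1}/K_t$ is $\nu$-constant. Its value is $\prod_ub_u^{\max(a_u,0)}$, where $a=Ae(t)$.
\end{lem}

\begin{proof}
Put $a'=A_1e(t)$ and $a''=A_2e(t)$. By \eqref{T} and \eqref{trop}, with all functions on the right taken at time $t$,
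\begin{align*}
\frac{K_{t+1}}{K_t}&=\prod_u(V_u+b_uW_u)^{a_u}\,(V_u/W_u)^{-\min(a'_u,a''_u)}\\
&=\prod_{a_u>0}\big(b_u(1+Y_u)\big)^{a_u}\prod_{a_u<0}(1+Y_u^{-1})^{a_u}\prod_uW_u^{a'_u}V_u^{-a''_u}.
\end{align*}
The last product equals 1 because $A_1A_2=A_2A_1$. The result now follows from $\nu(Y_u)=\mu a_u$.
\end{proof}

\begin{propn}
If \eqref{corner} holds and $q_oq_{o^*}$ is not a root of unity, then $\hat\varphi$ has infinite order.
\end{propn}

\begin{proof}
Take the hyperplane $T_o(0)=0$, so that $\nu(T)=e^o$, and let $E$ be the sum of $e^o(t)$ over a period. By \eqref{trop}, the sum of $\max(Ae^o(t),0)$ over a period is $(A_1-2)E$. By Lemma \ref{transport} and \eqref{sum}, the function $K_{t+2n}/K_t$ therefore has the value $\prod_uq_u^{E_u}=(q_oq_{o^*})^{-1}$. If $\hat\varphi^p=\mathrm{id}$, then $K_{1+2np}=K_1$, which forces $(q_oq_{o^*})^p=1$.
\end{proof}

\subsection{Entropy of the other deformations}

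For the rest of this section let $r,s\geq2$ and $r\neq s$. These assumptions have two consequences.

First, distinct nodes have distinct sets of neighbours. So for $u\neq v$, the monomials $Y_u(t)$ and $Y_v(t)$ are independent.

Second,
\begin{equation}\label{nonzero}
Ae^v(t)\neq0\qquad\text{for }2\leq t\leq n-2.
\end{equation}
To see this, take a walk of length $n-4$ from $v$ to $v^*$ through a corner. By Lemma \ref{diamond}, $e^v(t)\leq0$, and it equals $-1$ at the node reached after $t-2$ steps. Thus $e^v(t)$ is not orthogonal to the positive eigenvector $\sin(i\pi/k)\sin(j\pi/\ell)$ of $A$. The corresponding eigenvalue is non-zero because $k\neq\ell$.

We can now list the singularity patterns. Say that a non-toric $\nu$ has a \emph{zero} of order $\mu>0$ at $(v,t)$ if
$$
\nu(T(t-1))=0,\qquad \nu(T(t))=\mu\delta_v,\qquad Y_v(t-1)\text{ is $\nu$-constant}.
$$
In that case put $\mu_\pm=-\nu(T_v(t\pm2))$. Initially $\nu(\bx_1)=0$. By Lemma \ref{volume}, whenever $\nu(\bx_{t-1})=0$, either $\nu(\bx_t)=0$ or there is a zero at time $t$ with $\mu=1$ and $\mu_-=0$. The next lemma describes what follows a zero.

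\begin{lem}\label{pattern}
Suppose that $\nu$ has a zero of order $\mu$ at $(v,t)$.
\begin{itemize}
\item[(i)] We have $\mu_\pm\geq0$. If $q_v=1$ then $\mu_+=\mu_-$, and if $q_v\neq1$ then $\mu\leq\mu_-+\mu_+$.
\item[(ii)] If $\mu_+=0$, then $\nu(\bx_{t+2})=0$.
\item[(iii)] If $\mu_+>0$, then $\nu(T(t+t'))=\mu_+e^v(t')$ for $0<t'<n$, and $\nu$ has a zero at $(v^*,t+n)$.
\end{itemize}
\end{lem}

\begin{proof}
Shift time so that $t=0$. Each $Y_u(0)$ is independent of $Y_v(-1)$, so by Lemma \ref{volume} it is not $\nu$-constant. Then \eqref{trop} gives $\nu(T(1))=0$. The neighbours of $v$ have $\nu(Y(0))=\mu$ in the $i$ direction and $\nu(Y(0))=-\mu$ in the $j$ direction. By \eqref{Y}, the product $Y_v(1)Y_v(-1)$ is therefore $\nu$-constant with value $q_v$.

So $Y_v(1)$ is $\nu$-constant, and by Lemma \ref{volume} no other $Y_u(1)$ is. It follows that
$$
\nu(T(2))=-\mu_+\delta_v,\qquad \mu_\pm=\mu-\varepsilon_\pm,\qquad \varepsilon_\pm:=\nu(1+Y_v(\pm1))\in\{0,1\}.
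$$
If $q_v=1$ then $\varepsilon_+=\varepsilon_-$. Otherwise they cannot both equal 1. This proves (i) and (ii).

For (iii), take $e=e^v$ in \eqref{K}, so that $K_2=b_vY_v(1)$ is $\nu$-constant. Suppose that the formula for the orders holds up to time $t'$, where $2\leq t'\leq n-2$, and that $K_{t'}$ is $\nu$-constant. By \eqref{nonzero}, $K_{t'}$ involves $T(t'-1)$, so it is independent of each $Y_u(t')$. Hence no $Y_u(t')$ is $\nu$-constant, and the next step obeys \eqref{trop}. By Lemma \ref{transport}, $K_{t'+1}$ is $\nu$-constant.

By induction we reach $K_{n-1}=(b_{v^*}Y_{v^*}(n-1))^{-1}$. So $Y_{v^*}(n-1)$ is $\nu$-constant and no other $Y_u(n-1)$ is. This gives a zero at $(v^*,n)$, of order $\mu_+$ or $\mu_++1$.
\end{proof}

We call the pattern in (iii) a \emph{block} of weight $\mu_+$, with ends at $(v,t)$ and $(v^*,t+n)$. Its weight equals the value of $\mu_-$ at its final end.

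\begin{thm}\label{converse}
Let $r,s\geq2$ and $r\neq s$. The deformed map $\varphi$ has zero algebraic entropy if and only if the set $S=\{u:q_u\neq1\}$ is contained in a pair of opposite corners of $R$. In every other case,
$$
\lim_{p\to\infty}\frac1p\log\deg\varphi^p\geq\frac{2\log2}{n}.
$$
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{growth}. Suppose that $S$ is not contained in a pair of opposite corners.

By Lemma \ref{pattern}(i), a chain of consecutive blocks can only start at a node of $S$. So every block has its ends at nodes $v,v^*$, in some order, with $v\in S$. By Lemma \ref{diamond}, the number of poles that the block has at a node $u$ is
$$
1+\tfrac12\big(n-4-|u-v|-|u-v^*|\big)\geq1 .
$$
We claim that each block has more poles in $S$ than it has ends in $S$. If $v$ is a corner, this holds because $S$ contains a node other than $v$ and $v^*$. If $v$ is not a corner and $v\neq v^*$, it holds because there are at least two poles at $v$. If $v=v^*$, then $n\geq8$ and there are at least three poles at $v$.

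For an integer $L$, put
$$
\Sigma_\nu(L)=\sum_{0\leq t\leq L}\ \sum_{u\in S}\nu(T_u(t)).
$$
For non-toric $\nu$, let $J_\nu(L)$ be the total weight of the blocks that finish by time $L$. Let $I_\nu(L)$ be the weight of the block that has started but not finished by then, or zero if there is none. By Lemma \ref{pattern}(i), the order of a zero in $S$ is at most the sum of the weights of the adjacent blocks. Together with the claim, this gives
\begin{equation}\label{count}
\Sigma_\nu(L)\leq I_\nu(L)-J_\nu(L)\leq J_\nu(L+n)-2J_\nu(L).
\end{equation}

For toric $\nu$, the orders solve \eqref{trop}, just as they do for the undeformed system, so they have period $2n$. Their sum $E$ over a period satisfies $(2-A_1)E\leq0$. Hence $E\leq0$, since the inverse of a Cartan matrix of finite type has non-negative entries. For the hyperplane on which the initial variable at some $v\in S$ vanishes, the orders are a shift of $e^v$, and the claim gives $\sum_{u\in S}E_u<0$. So the sum of $\Sigma_\nu(L)$ over toric $\nu$ is negative for all large $L$.

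The divisor of a rational function has degree zero. Thus $\sum_\nu\deg(\nu)\,\Sigma_\nu(L)=0$, where $\deg(\nu)$ is the degree of the prime divisor. Put $J(L)=\sum\deg(\nu)J_\nu(L)$, summed over non-toric $\nu$. Then \eqref{count} yields
$$
J(L+n)\geq2J(L)+1\qquad\text{for all large }L.
$$
Each block contains a pole whose order is its weight, so $J(L)\leq\sum_{t\leq L}\sum_u\deg T_u(t)$. Since one iteration of $\varphi$ advances $t$ by 2, the bound on the entropy follows.
\end{proof}

\section{Open problems and concluding remarks}

The deformations above show that the phenomenon studied in \cite{hk,hkm} extends beyond cluster algebras of finite type. For $r,s\geq2$ with $r\neq s$, Theorems \ref{main}, \ref{laurent} and \ref{converse} give a dichotomy: each map \eqref{T} either has positive entropy, or is Liouville integrable and lifts to a system with the Laurent property.

Theorems \ref{main}, \ref{laurent} and \ref{growth} hold for all $r,s$ with $rs\geq2$. We have not proved the converse when $r=s$, where \eqref{nonzero} can fail, or when $\min(r,s)=1$. Some exceptions must occur, since the integrable $\rA_3$ family of \cite{hk,hkm} has $q\neq1$ at the middle node for generic parameters. Nor does our construction include the $\rB_2$ and $\rB_3$ maps of \cite{hkm}.

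The count in Section 4 singles out the corners because their singularity patterns have equally many zeros and poles at the deformed nodes. It is natural to ask whether any other pair of Dynkin diagrams, both of rank at least two, has nodes with this property.

\appendix
\section{Spectral curves and independence of the first integrals}

The T-system selects one particular symplectic leaf, on which the $c_j$ may coincide, and all but two of the masses are equal. An argument for generic data would therefore not be enough. We prove the following instead.

\begin{thm}\label{independent}
For any masses $m_p\in\C^*$, the functions \eqref{H} are algebraically independent on every symplectic leaf of \eqref{bracket}.
\end{thm}

Fix a leaf, with Casimirs $c_j$, and choose a polygon on it. Let $\mathcal Z$ be the variety of all polygons, modulo $\mathrm{SL}_k$, that have the same $F_p$ as this one. By Lemma \ref{coords}, the leaf is the image of the part of $\mathcal Z$ in the cluster torus of (G1). Let $\mathcal P$ be the affine space of Lemma \ref{newton}, and put $w=1+\la\ka$.

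\begin{lem}\label{dense}
Each cluster torus meets $\mathcal Z$ in a dense subset.
\end{lem}

\begin{proof}
The Grassmannian cluster algebra is locally acyclic \cite{ms}. By \cite{muller}, its spectrum is therefore covered by open sets of the following form. In some seed, certain cluster variables are inverted, and the remaining ones $x_a$ are mutually non-adjacent. The open set is given by the equations $x_ax_a'=B_a$, where the exchange binomials $B_a$ involve only the inverted and frozen variables.

The mutable part of the quiver is connected and has $rs\geq2$ vertices, in every seed. So no exchange binomial becomes zero when the $F_p$ are fixed. Each of these open sets therefore meets $\mathcal Z$ in an irreducible variety, in which the torus of its seed is dense. For the same reason, the tori of adjacent seeds overlap within $\mathcal Z$. Hence all cluster tori have the same closure in $\mathcal Z$, and this closure is $\mathcal Z$.
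\end{proof}

\begin{lem}\label{bertini}
Irreducible polynomials are dense in $\mathcal P$.
\end{lem}

\begin{proof}
Let $P\in\mathcal P$. Since $n<k\ell$, the line $P+\C w$ lies in $\mathcal P$, and $P,w$ are coprime by \eqref{shape}. Suppose that infinitely many members of this line are reducible. By the Bertini--Krull theorem \cite[Theorem 37]{schinzel}, $P$ and $w$ are then binary forms, of the same degree at least 2, in two polynomials $f_1,f_2$. Since $w$ is irreducible, one of its linear factors is a constant multiple of $w$ and another is constant. So $f_1,f_2$ span the same space as $1,w$, and $P\in\C[\la\ka]$. This is impossible, because $P$ contains the term $\ka^k$.
\end{proof}

\begin{lem}\label{inverse}
Every irreducible $P\in\mathcal P$ is the spectral polynomial of a point of $\mathcal Z$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the smooth projective model of $P=0$. By \eqref{shape}, the $k$ Puiseux roots at $\la=\infty$ satisfy $\ka^{k'}\sim c_j\la^{\ell'}$, with $k'$ roots for each $j$. As $k',\ell'$ are coprime, the polar divisors of $\la$ and $\ka$ are $k'$ and $\ell'$ times a divisor $\infty_1+\dots+\infty_d$. We label its points, which need not be distinct, so that $\ka^{k'}/\la^{\ell'}$ has the value $c_j$ at $\infty_j$.

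By \eqref{shape}, the norm of $w$ over $\C(\la)$ is $\prod(1+m_p\la)$. So the zero divisor of $w$ can be written as $Q_1+\dots+Q_n$, with $\la(Q_p)=-1/m_p$. Extend the indices of $\infty_j$ and $Q_p$ periodically.

Choose a divisor $\mathcal D$ of degree $\mathrm{genus}(\Gamma)-1$, and put
$$
\mathcal D_p=\mathcal D+\sum_{1\leq a<p}(\infty_a-Q_a),\qquad\text{so that}\quad\mathcal D_{p+n}=\mathcal D_p-(w).
$$
These divisors lie in finitely many classes. For generic $\mathcal D$, they all have $h^0=h^1=0$. By Riemann--Roch, the space
$$
\mathcal L_{p,a}=H^0(\Gamma,\mathcal D_p+\infty_p+\dots+\infty_{p+a-1})
$$
then has dimension $a$. Let $\psi_p$ span $\mathcal L_{p,1}$, normalized so that $\psi_{p+n}=\epsilon w\psi_p$. Each $\psi_p$ attains the largest pole order allowed at $\infty_p$. Hence $\psi_p,\dots,\psi_{p+a-1}$ is a basis of $\mathcal L_{p,a}$.

The function $(1+m_p\la)\psi_p$ lies in $\mathcal L_{p+1,k}$. It does not lie in $\mathcal L_{p+1,k-1}$, because $\infty_{p+k}=\infty_p$. So the $\psi_p$ satisfy a recurrence of the form of the first relation in \eqref{psi}, with $n$-periodic coefficients and $\theta_p\neq0$. Consequently $\mathcal E=\bigcup_a\mathcal L_{1,a}$ is a free $\C[\la]$-module with basis $\psi_1,\dots,\psi_k$. It is also stable under multiplication by $\ka$.

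Let $\bv_p$ be the class of $\psi_p$ in $\mathcal E/\la\mathcal E\cong\C^k$. The recurrence shows that any $k$ consecutive $\bv_p$ are independent. Since $w-1=\la\ka$, we have $\bv_{p+n}=\epsilon\bv_p$. So we have obtained a polygon.

The vectors attached to this polygon in the proof of Lemma \ref{newton} obey the same recurrence as the functions $\psi_p$. The isomorphism $\C[\la]^k\cong\mathcal E$ that matches the first $k$ terms therefore matches all of them. It identifies $M$ with $w$, and hence $N$ with $\ka$. As $P$ is irreducible and monic of degree $k$ in $\ka$, it is the characteristic polynomial of $N$.

Finally, the labelling of the $\infty_j$ gives $(\ka^{k'}-c_j\la^{\ell'})\psi_j\in\mathcal L_{1,\,j+\ell k'-1}$. Comparison with \eqref{leading} shows that the polygon has the Casimirs $c_j$, in the prescribed order. By Lemma \ref{coords}, it can be rescaled to lie in $\mathcal Z$.
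\end{proof}

\begin{proof}[Proof of Theorem \ref{independent}]
A polynomial relation among the $H_{ij}$ on the leaf holds on all of $\mathcal Z$, by Lemma \ref{dense}. By Lemmas \ref{bertini} and \ref{inverse}, it then holds on $\mathcal P$. But the $H_{ij}$ are coordinates on $\mathcal P$, so the relation is trivial.
\end{proof}

\end{document}
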